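\documentclass[leqno,11pt]{article}

\usepackage{amssymb,amsmath,amsfonts,a4,latexsym}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{exam}[theo]{Example}

\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\nbf}{\mathbf{n}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\horn}{{\rm Horn}}
\newcommand{\marg}{{\rm Marg}}
\newcommand{\Gloc}{G_{\rm loc}}
\newcommand{\wh}{\widehat}

\begin{document}

\title{The Gaussian marginal problem and Horn's inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all the relations between the symplectic eigenvalues of a positive definite matrix and those of its diagonal blocks, for any number of blocks of any sizes. They are the classical Horn inequalities, applied to the symmetrized spectra $(x,0,-x)$. This solves the bosonic Gaussian quantum marginal problem for disjoint subsystems with arbitrarily many modes, for mixed and for pure states.
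\end{abstract}

\section{Introduction}

Fix positive integers $\nbf=(n_1,\ldots,n_k)$ with $k\geq 2$, and let $n$ be their sum. We give $\Rbb^{2n}=\Rbb^{2n_1}\oplus\cdots\oplus\Rbb^{2n_k}$ the symplectic form with matrix
$$
J={\rm Diag}(J_{n_1},\ldots,J_{n_k}),\qquad J_m=\begin{pmatrix}0&-I_m\\ I_m&0\end{pmatrix}.
$$
Let $\Ccal_m$ be the set of non-increasing $m$-tuples of positive numbers, and $\overline{\Ccal}_m$ its closure.

By Williamson's theorem \cite{Williamson}, a real positive definite $2n\times 2n$ matrix $V$ is determined up to symplectic congruence by its {\em symplectic eigenvalues} $\lambda(V)\in\Ccal_n$. These are the numbers such that $JV$ has eigenvalues $\pm i\lambda_1(V),\ldots,\pm i\lambda_n(V)$. Each diagonal block $V_j$ of $V$, of size $2n_j$, has its own symplectic eigenvalues $\lambda(V_j)\in\Ccal_{n_j}$. This paper describes the set
$$
\marg(\nbf):=\big\{(\lambda(V);\lambda(V_1),\ldots,\lambda(V_k))\ \big|\ V \text{ positive definite}\big\}.
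$$

The question is the {\em Gaussian quantum marginal problem} of Eisert, Tyc, Rudolph and Sanders \cite{ETRS}. The covariance matrices of states of $n$ bosonic modes are the matrices $V$ with $\lambda_n(V)\geq 1$. If the state is Gaussian, then $\lambda(V)$ determines its spectrum, and it is pure exactly when $\lambda(V)=\un:=(1,\ldots,1)$. The block $V_j$ is the covariance matrix of the reduced state of the $j$-th subsystem. So $\marg(\nbf)$ tells which local spectra are compatible with a given global spectrum. For pure states, it tells how entanglement can be shared among $k$ parties.

\begin{exam}
When $\nbf=(1,1)$, the element $(\nu_1,\nu_2;a,b)$ lies in $\marg(\nbf)$ exactly when $a+b\geq\nu_1+\nu_2$ and $|a-b|\leq\nu_1-\nu_2$; see \cite{ETRS}.
\end{exam}

The earlier results closest to ours are the following.
\begin{itemize}
\item Eisert, Tyc, Rudolph and Sanders \cite{ETRS} solved the problem when every subsystem has one mode, that is, $\nbf=(1,\ldots,1)$. Another proof is given in \cite{Ivan-Simon}.
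\item For larger subsystems, necessary conditions of majorization and interlacing type were obtained by Hiroshima \cite{Hiroshima}, by Krbek, Tyc and Vlach \cite{KTV}, and by Bhatia and Jain \cite{Bhatia-Jain}.
\item Building on Weinstein \cite{Weinstein}, Paradan \cite{Paradan-hol} developed a general theory of projections of holomorphic coadjoint orbits. It yields convexity, and inequalities indexed by cohomological conditions. He then showed in \cite{Paradan-sp} that the symplectic eigenvalues of a {\em sum} of two positive definite matrices are governed by the classical Horn inequalities.
\end{itemize}

To our knowledge, no explicit complete list of conditions was known for subsystems of arbitrary sizes. We show that Horn's inequalities provide one.

Let $\horn_k(N)$ be the set of tuples $(\gamma;\alpha^1,\ldots,\alpha^k)$ of non-increasing vectors of $\Rbb^N$ such that some Hermitian matrices with spectra $\alpha^1,\ldots,\alpha^k$ have a sum with spectrum $\gamma$. For $I=\{i_1<\cdots<i_r\}\subset\{1,\ldots,N\}$, we put $|\alpha|_I=\sum_{i\in I}\alpha_i$, and we let $W_I$ be the irreducible $GL_r(\Cbb)$-module with highest weight $(i_r-r,\ldots,i_1-1)$. For subsets $I_1,\ldots,I_k,K$ of cardinality $r$, let $c^K_{I_1\cdots I_k}$ be the multiplicity of $W_K$ in $W_{I_1}\otimes\cdots\otimes W_{I_k}$.

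By Klyachko \cite{Klyachko} and Belkale \cite{Belkale}, $\horn_k(N)$ is the convex cone defined by the equality of traces and by the inequalities
$$
|\gamma|_K\leq |\alpha^1|_{I_1}+\cdots+|\alpha^k|_{I_k}\qquad\text{for } r<N \text{ and } c^K_{I_1\cdots I_k}=1.
$$
By Knutson and Tao \cite{KT}, the same cone is also given by Horn's recursion. See \cite{Fulton} for a survey.

For $x\in\overline{\Ccal}_m$ with $m\leq n$, we define the {\em symmetrized spectrum}
$$
\wh{x}:=(x_1,\ldots,x_m,0,\ldots,0,-x_m,\ldots,-x_1)\in\Rbb^{2n}.
$$

\begin{theo}\label{theo:main}
Let $\nu\in\Ccal_n$ and $\mu^j\in\Ccal_{n_j}$ for $1\leq j\leq k$. The following are equivalent.
\begin{enumerate}
\item $(\nu;\mu^1,\ldots,\mu^k)\in\marg(\nbf)$.
\item $(\wh{\nu};\wh{\mu^1},\ldots,\wh{\mu^k})\in\horn_k(2n)$.
\item $|\wh{\nu}|_K\leq |\wh{\mu^1}|_{I_1}+\cdots+|\wh{\mu^k}|_{I_k}$ for all subsets of $\{1,\ldots,2n\}$ of a common cardinality $r<2n$ such that $c^K_{I_1\cdots I_k}=1$.
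\end{enumerate}
\end{theo}

For a pure state, all the local symplectic eigenvalues are at least $1$. The answer then becomes a closed polygon condition on their excess over $1$. For single modes, this is the polygon inequality of \cite{ETRS}.

\begin{theo}\label{theo:pure}
Let $y^j\in\overline{\Ccal}_{n_j}$ for $1\leq j\leq k$. There is a pure Gaussian state with local symplectic eigenvalues $\un+y^1,\ldots,\un+y^k$ if and only if there are Hermitian $2n\times 2n$ matrices with spectra $\wh{y^1},\ldots,\wh{y^k}$ whose sum is zero.
\end{theo}

The group of local transformations $\Gloc:=Sp(2n_1,\Rbb)\times\cdots\times Sp(2n_k,\Rbb)$ acts by $V\mapsto gV\,{}^t\!g$ and preserves all the spectra in question.

\begin{coro}\label{coro:main}
\begin{enumerate}
\item For rational data, membership in $\marg(\nbf)$ can be decided in time polynomial in the size of the input, with $\nbf$ part of the input.
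\item The matrices $V$ which realize a given element of $\marg(\nbf)$ form a connected set, whose quotient by $\Gloc$ is compact.
\end{enumerate}
\end{coro}

The proof of Theorem \ref{theo:main} is short. A change of variables turns the marginal problem for the noncompact group $Sp(2n,\Rbb)$ into an additive problem for the compact group $O(2n)$. The Horn problem for even orthogonal groups is not in general governed by the Hermitian one. Here, however, a rank count lets us work in $SO(2n+1)$, where a theorem of Belkale and Kumar \cite{BK} applies. Theorem \ref{theo:pure} needs one more step, a translation invariance proved in Section \ref{sec:pure}.

The change of variables is classical. It is given by the two moment maps of the dual pair $(Sp,O)$ \cite{KKS}, and its counterpart for representations is the duality of Kashiwara and Vergne \cite{KV}. A Hermitian version underlies the work of Li and Poon \cite{Li-Poon} on diagonal blocks.

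Our results have two limits. The list of inequalities in Theorem \ref{theo:main} is complete, but not minimal. For subsystems that overlap without being nested, we obtain a reformulation and necessary conditions, but no complete list. Both points are discussed in Section \ref{sec:examples}.

\section{Positive matrices and skew-symmetric matrices}\label{sec:duality}

Let $\Pcal$ be the set of real positive definite $2n\times 2n$ matrices. Let $\Scal$ be the set of $k$-tuples $(S_1,\ldots,S_k)$ of real skew-symmetric $2n\times 2n$ matrices such that
$$
{\rm rank}(S_j)=2n_j\ \text{ for all } j,\qquad S_1+\cdots+S_k\ \text{ is invertible}.
$$
The group $O(2n)$ acts on $\Scal$ by simultaneous conjugation.

Cut a matrix $X\in GL(2n,\Rbb)$ into horizontal blocks $X_1,\ldots,X_k$, where $X_j$ has $2n_j$ rows. We attach to $X$ the matrices
\begin{equation}\label{eq:dual}
V=X\,{}^t\!X,\qquad S_j={}^t\!X_j\,J_{n_j}X_j .
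\end{equation}
Clearly $V\in\Pcal$. Each $X_j$ is surjective, so $\ker S_j=\ker X_j$ and $S_j$ has rank $2n_j$. Moreover $\sum_jS_j={}^t\!XJX$ is invertible. Hence $(S_1,\ldots,S_k)\in\Scal$.

For a nonempty subset $T\subset\{1,\ldots,k\}$, let $V_T$ be the principal submatrix of $V$ formed by the blocks indexed by $T$, and put $S_T=\sum_{j\in T}S_j$.

\begin{lem}\label{lem:spectra}
The Hermitian matrix $iS_T$ has spectrum $\wh{\lambda(V_T)}$.
\end{lem}

{\em Proof:} Let $X_T$ be obtained by stacking the $X_j$ for $j\in T$, and let $J_T={\rm Diag}(J_{n_j},\,j\in T)$. Then $V_T=X_T\,{}^t\!X_T$ and $S_T={}^t\!X_T(J_TX_T)$. The matrices ${}^t\!X_T(J_TX_T)$ and $(J_TX_T)\,{}^t\!X_T=J_TV_T$ have the same nonzero eigenvalues, with multiplicities. Those of $J_TV_T$ are the numbers $\pm i\lambda_a(V_T)$. $\Box$

\begin{prop}\label{prop:duality}
The formulas (\ref{eq:dual}) induce a homeomorphism
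$$
\Pcal/\Gloc\ \simeq\ \Scal/O(2n),
$$
under which $\wh{\lambda(V_T)}$ corresponds to the spectrum of $iS_T$ for every $T$.
\end{prop}

{\em Proof:} The map $X\mapsto V$ identifies $GL(2n,\Rbb)/O(2n)$ with $\Pcal$. We check that $X\mapsto(S_j)$ identifies $\Gloc\backslash GL(2n,\Rbb)$ with $\Scal$.

Let $(S_j)\in\Scal$. By the normal form of alternating bilinear forms, $S_j={}^t\!X_jJ_{n_j}X_j$ for some matrix $X_j$ with $2n_j$ rows. Let $X$ be the square matrix obtained by stacking the $X_j$. Then ${}^t\!XJX=\sum_jS_j$ is invertible, and so is $X$. Thus the map is onto.

Suppose that $X$ and $Y$ have the same image. The surjective maps $X_j$ and $Y_j$ have the same kernel, so $Y_j=g_jX_j$ with $g_j$ invertible. The relation ${}^t\!X_j\,({}^t\!g_jJ_{n_j}g_j-J_{n_j})\,X_j=0$ then shows that $g_j$ is symplectic. Conversely, the left action of $\Gloc$ does not change $(S_j)$. So the fibres are the $\Gloc$-orbits.

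The map $X\mapsto(S_j)$ is an orbit map for the action of $GL(2n,\Rbb)$ on $\Scal$ by congruence. This action is transitive and $\Scal$ is locally compact, so the map is open. Both quotients in the statement are therefore homeomorphic to $\Gloc\backslash GL(2n,\Rbb)/O(2n)$. The assertion on spectra is Lemma \ref{lem:spectra}. $\Box$

\section{Horn inequalities}\label{sec:horn}

We use the following theorem, which compares the eigencones of $SO(2n+1)$ and $SU(2n+1)$.

\begin{theo}[\cite{BK}]\label{theo:BK}
Let $\alpha^0,\ldots,\alpha^k$ be non-increasing vectors of $\Rbb^{2n+1}$ with $\alpha^j_a=-\alpha^j_{2n+2-a}$ for all $j$ and $a$. Suppose that there are Hermitian matrices with spectra $\alpha^0,\ldots,\alpha^k$ and sum zero. Then there are real skew-symmetric matrices $A_0,\ldots,A_k$ of size $2n+1$, with sum zero, such that $iA_j$ has spectrum $\alpha^j$.
\end{theo}

Fix $\nu\in\Ccal_n$ and $\mu^j\in\Ccal_{n_j}$. For $N\in\{2n,2n+1\}$, let $\Scal_N$ be the set of $k$-tuples $(S_j)$ of real skew-symmetric $N\times N$ matrices such that:
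\begin{itemize}
\item the nonzero eigenvalues of $iS_j$ are the $\pm\mu^j_a$;
\item the nonzero eigenvalues of $i\sum_jS_j$ are the $\pm\nu_a$.
\end{itemize}
These sets are compact, and $\Scal_{2n}\subset\Scal$.

\begin{lem}\label{lem:rank}
Adding a zero row and a zero column induces a homeomorphism
$$
\Scal_{2n}/O(2n)\ \simeq\ \Scal_{2n+1}/SO(2n+1).
$$
\end{lem}

{\em Proof:} The map is well defined, since $h\in O(2n)$ extends to ${\rm Diag}(h,\det h)\in SO(2n+1)$.

Let $(S_j)\in\Scal_{2n+1}$, and let $R$ be the sum of the images of the $S_j$. Then $\dim R\leq\sum_j2n_j=2n$. On the other hand, $R$ contains the image of $\sum_jS_j$, which has dimension $2n$. So $R$ is a hyperplane. Each $S_j$ preserves $R$ and, being skew-symmetric, vanishes on $R^\perp$. A rotation which sends $R$ to $\Rbb^{2n}$ shows that the map is onto.

Suppose that two tuples coming from $\Scal_{2n}$ are conjugate under $SO(2n+1)$. The conjugating rotation preserves $\Rbb^{2n}$, which is the image of both sums. So the tuples are conjugate under $O(2n)$.

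The map is thus a continuous bijection between compact Hausdorff spaces. $\Box$

\medskip

{\em Proof of Theorem \ref{theo:main}:} Symmetrized spectra have trace zero, so the equivalence of (2) and (3) is the theorem of Klyachko and Belkale.

Assume (1). By Proposition \ref{prop:duality}, the set $\Scal_{2n}$ contains a tuple $(S_j)$. The Hermitian matrices $iS_j$ prove (2).

Assume (2), and let $H_1,\ldots,H_k$ be the corresponding Hermitian matrices. The matrix $H_0:=-\sum_{j\geq 1}H_j$ has spectrum $\wh\nu$, because this spectrum is symmetric. Add a zero row and a zero column to $H_0,\ldots,H_k$. Theorem \ref{theo:BK} now shows that $\Scal_{2n+1}$ is nonempty. By Lemma \ref{lem:rank}, so is $\Scal_{2n}$, and Proposition \ref{prop:duality} gives (1). $\Box$

\medskip

{\em Proof of Corollary \ref{coro:main}:} A triple belongs to $\horn_2(N)$ if and only if it is the boundary of a real hive \cite{KT}. This is a system of $O(N^2)$ linear constraints with bounded integer coefficients. Take the spectra of the partial sums $H_1+\cdots+H_j$ as additional unknowns. Membership in $\horn_k(2n)$ is then the feasibility of a linear program with $O(kn^2)$ variables and constraints. This proves the first point.

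For the second point, let $Z\subset\Pcal$ be the set of solutions. Proposition \ref{prop:duality} and Lemma \ref{lem:rank} give
$$
Z/\Gloc\ \simeq\ \Scal_{2n+1}/SO(2n+1),
$$
which is compact. The sum is the moment map of a product of adjoint orbits of $SO(2n+1)$, and $\Scal_{2n+1}$ is the preimage of one orbit under this map. The fibres of the moment map are connected \cite{Kirwan}, so $\Scal_{2n+1}$ is connected. Hence $Z/\Gloc$ is connected. Since $\Gloc$ is connected, so is $Z$. $\Box$

\section{Pure states}\label{sec:pure}

The Horn conditions of Theorem \ref{theo:main} do not change when the same number is added to all the symplectic eigenvalues. The reason is that the sizes $n_j$ add up exactly to $n$.

\begin{prop}\label{prop:shift}
Let $x^0\in\overline{\Ccal}_n$, let $x^j\in\overline{\Ccal}_{n_j}$ for $1\leq j\leq k$, and let $t>0$. Put $z^j=x^j+t\un$ for $0\leq j\leq k$. Then
$$
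(\wh{x^0};\wh{x^1},\ldots,\wh{x^k})\in\horn_k(2n)\quad\Longleftrightarrow\quad(\wh{z^0};\wh{z^1},\ldots,\wh{z^k})\in\horn_k(2n).
$$
\end{prop}

The proof uses the geometric form of Klyachko's theorem \cite{Klyachko,Fulton}. If $F$ is a complete flag of $\Cbb^N$ and $U$ is a subspace, set $I(U,F)=\{a\,|\,U\cap F_a\neq U\cap F_{a-1}\}$. Let $F^0,\ldots,F^k$ be flags in general position, and let $\alpha^0,\ldots,\alpha^k$ be non-increasing vectors of $\Rbb^N$ whose coordinates have total sum zero. Then Hermitian matrices with these spectra and with sum zero exist if and only if
\begin{equation}\label{eq:semistable}
\sum_{j=0}^k|\alpha^j|_{I(U,F^j)}\leq 0\qquad\text{for every subspace } U\subset\Cbb^N.
\end{equation}

{\em Proof of Proposition \ref{prop:shift}:} Taking $V=I_{2n}$ in Theorem \ref{theo:main} shows that the tuple of symmetrized spectra of $(\un;\un,\ldots,\un)$ belongs to $\horn_k(2n)$. As this set is a convex cone, the direct implication follows.

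For the converse, put $n_0=n$ and choose flags $F^0,\ldots,F^k$ of $\Cbb^{2n}$ in general position. For a subspace $U$ and $1\leq a\leq n$, define
$$
\delta^j_a(U)=\dim(U\cap F^j_a)-\dim\big((U+F^j_{2n-a})/F^j_{2n-a}\big).
$$
This is the number of elements of $I(U,F^j)$ among the first $a$ indices, minus their number among the last $a$ indices. With the convention $x^j_{n_j+1}=0$, the left side of (\ref{eq:semistable}) for $\alpha^j=\wh{x^j}$ is therefore
$$
D(U)=\sum_{j=0}^k\sum_{a=1}^{n_j}(x^j_a-x^j_{a+1})\,\delta^j_a(U).
$$
For $\alpha^j=\wh{z^j}$ it is $D(U)+t\,e(U)$, where $e(U)=\sum_{j=0}^k\delta^j_{n_j}(U)$.

By hypothesis, $D+te\leq0$ on all subspaces, and we must prove that $D\leq 0$. It is enough to construct, for each $U$, a subspace $U'$ such that
\begin{equation}\label{eq:improve}
D(U')\geq D(U)\qquad\text{and}\qquad e(U')\geq 0 .
\end{equation}

Write $P_j=F^j_{n_j}$ and $Q_j=F^j_{2n-n_j}$, and let $\Lambda=P_0=Q_0$. By genericity, $\Cbb^{2n}=\Lambda\oplus P_1\oplus\cdots\oplus P_k$. We set
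$$
A=\bigoplus_{j=1}^k(U\cap P_j),\qquad B=\bigcap_{j=1}^k(U+Q_j),\qquad U'=A\oplus(B\cap\Lambda).
$$
The inclusions $A\subset U\subset B$ give
$$
U\cap P_j\ \subset\ U'\ \subset\ U+Q_j\qquad\text{for all } 0\leq j\leq k .
$$
For $a\leq n_j$, it follows that $U\cap F^j_a\subset U'\cap F^j_a$ and $U'+F^j_{2n-a}\subset U+F^j_{2n-a}$. Hence $\delta^j_a(U')\geq\delta^j_a(U)$. The coefficients in $D$ are nonnegative, so $D(U')\geq D(U)$.

Let $b=\sum_{j=1}^k\dim((U+Q_j)/Q_j)$. The same inequalities give
$$
\sum_{j=1}^k\delta^j_{n_j}(U')\ \geq\ \sum_{j=1}^k\delta^j_{n_j}(U)\ =\ \dim A-b .
$$
The codimensions of the spaces $U+Q_j$, for $1\leq j\leq k$, add up to $n-b$. So $B$ has codimension at most $n-b$, and $\dim(B\cap\Lambda)\geq b$. Since $A\cap\Lambda=0$, we obtain
$$
\delta^0_n(U')=\dim(B\cap\Lambda)-\dim A\ \geq\ b-\dim A .
$$
Adding the last two inequalities yields $e(U')\geq0$, and (\ref{eq:improve}) is proved. $\Box$

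\medskip

{\em Proof of Theorem \ref{theo:pure}:} The required state exists if and only if $(\un;\un+y^1,\ldots,\un+y^k)$ belongs to $\marg(\nbf)$. Apply Theorem \ref{theo:main}, and then Proposition \ref{prop:shift} with $t=1$, $x^0=0$ and $x^j=y^j$. $\Box$

\begin{rem}
Put $y^j_a=0$ for $a>n_j$. The Ky Fan inequalities are among the conditions of Theorem \ref{theo:pure}. So every pure Gaussian state satisfies
$$
y^1_1+\cdots+y^1_r\ \leq\ \sum_{j=2}^k\,(y^j_1+\cdots+y^j_r),\qquad 1\leq r\leq n_1,
$$
and likewise for each of the other parties.
\end{rem}

\section{Examples and complements}\label{sec:examples}

When one mode is split off from the rest, the inequalities take a closed form.

\begin{coro}
Let $\nbf=(n-1,1)$, and let $\nu\in\Ccal_n$, $\mu\in\Ccal_{n-1}$ and $c>0$. Put $\mu_n=0$. Then $(\nu;\mu,c)\in\marg(\nbf)$ if and only if
\begin{enumerate}
\item $\mu_a\geq\nu_{a+1}$ and $\nu_a\geq\mu_{a+1}$ for $1\leq a<n$,
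\item $\displaystyle\sum_{a=1}^n|\nu_a-\mu_a|\ \leq\ c\ \leq\ \nu_1+\mu_1-\sum_{a=2}^n|\nu_a-\mu_a|$.
\end{enumerate}
\end{coro}

{\em Proof:} Put $\alpha=\wh\mu$ and $\gamma=\wh\nu$. If we allow zero entries, these conditions and the condition $(\gamma;\alpha,\wh c)\in\horn_2(2n)$ define two rational polyhedral cones. It suffices to compare their integral points.

Let $L_\beta$ denote the irreducible $GL_{2n}(\Cbb)$-module with highest weight $\beta$. An integral point satisfies the Horn condition if and only if $L_\gamma\subset L_\alpha\otimes L_{\wh c}$; see \cite{KT,Fulton}. The symmetric powers $\Sigma^c$ of the standard module satisfy
$$
\Sigma^c\otimes(\Sigma^c)^*=L_{\wh c}\ \oplus\ \big(\Sigma^{c-1}\otimes(\Sigma^{c-1})^*\big).
$$
So the multiplicity of $L_\gamma$ in $L_\alpha\otimes L_{\wh c}$ is $p(c)-p(c-1)$, where $p(c)$ is the dimension of ${\rm Hom}_{GL_{2n}}(L_\gamma\otimes\Sigma^c,L_\alpha\otimes\Sigma^c)$. By Pieri's rule, $p(c)$ counts the integral vectors $\tau$ with coordinate sum $c$ such that
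$$
\max(\alpha_a,\gamma_a)\leq\tau_a\leq\min(\alpha_{a-1},\gamma_{a-1}),\qquad 1\leq a\leq 2n,
$$
with no upper bound on $\tau_1$.

Let $m=\sum_a\max(\alpha_a,\gamma_a)$. For $a\geq2$, let $d_a=\min(\alpha_{a-1},\gamma_{a-1})-\max(\alpha_a,\gamma_a)$. If some $d_a$ is negative, then $p=0$. Otherwise
$$
\sum_c\big(p(c)-p(c-1)\big)s^c=s^m\prod_{a=2}^{2n}(1+s+\cdots+s^{d_a}).
$$
The multiplicity is thus nonzero exactly when all the $d_a$ are nonnegative and $m\leq c\leq m+\sum_ad_a$. The first requirement is condition (1). The second is condition (2), because
$$
m=\sum_{a=1}^n|\nu_a-\mu_a|\qquad\text{and}\qquad m+\sum_ad_a=2\max(\nu_1,\mu_1)-m.\qquad\Box
$$

Theorem \ref{theo:main} also settles the case of nested subsystems. Let $\Tcal$ be a family of nonempty subsets of $\{1,\ldots,k\}$ which contains the whole set and all the singletons. Assume that any two members are disjoint or nested. Each $T\in\Tcal$ with at least two elements is then partitioned by its {\em children}, the maximal members of $\Tcal$ strictly contained in it.

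\begin{coro}
Prescribed symplectic eigenvalues $(\nu^T)_{T\in\Tcal}$ are those of the submatrices $V_T$ of some $V\in\Pcal$ if and only if, for every $T\in\Tcal$ with at least two elements, $\nu^T$ and the spectra of the children of $T$ satisfy the inequalities of Theorem \ref{theo:main}.
\end{coro}

{\em Proof:} Necessity is Theorem \ref{theo:main} applied to each $V_T$. For sufficiency, start with a matrix $V$ having the prescribed global spectrum, and treat the members of $\Tcal$ in order of decreasing cardinality.

When $T$ is treated, $V_T$ already has symplectic eigenvalues $\nu^T$. Theorem \ref{theo:main} provides a matrix with the same symplectic eigenvalues and with the right spectra on the children of $T$. By Williamson's theorem, a symplectic transformation acting only on the blocks in $T$ carries $V_T$ to this matrix. It does not change $\lambda(V_{T'})$ when $T'$ contains $T$ or is disjoint from $T$, so the spectra already arranged are kept. $\Box$

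\begin{rem}
For arbitrary families of subsystems, Proposition \ref{prop:duality} shows that the marginal problem is equivalent to prescribing the spectra of several partial sums $S_T$ of a tuple in $\Scal$. Linear relations between these sums give necessary conditions. For instance, if $T\cap T'\neq\emptyset$, the relation $S_{T\cup T'}=S_T+S_{T'}-S_{T\cap T'}$ gives
$$
\big(\wh{\lambda(V_{T\cup T'})};\,\wh{\lambda(V_T)},\,\wh{\lambda(V_{T'})},\,\wh{\lambda(V_{T\cap T'})}\big)\in\horn_3(2n).
$$
We do not claim that such conditions are sufficient.
\end{rem}

\begin{rem}
A minimal list of inequalities is available for pure states of three parties with $m$ modes each. By the symplectic version of Theorem \ref{theo:BK}, also proved in \cite{BK}, the condition of Theorem \ref{theo:pure} says that $(y^1,y^2,y^3)$, completed by zeros, lies in the eigencone of the compact symplectic group of rank $n=3m$. By Gao, Orelowitz, Ressayre and Yong \cite[Theorem 1.1]{GORY}, these triples form the real cone generated by the triples of partitions with at most $m$ parts whose Newell--Littlewood number is nonzero. An irredundant list of inequalities for this cone is given in \cite[Theorem 1.2]{GORY}.
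\end{rem}

\end{document}
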